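\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\n}{\mathbf n}\newcommand{\x}{\mathbf x}\newcommand{\y}{\mathbf y}
\newcommand{\p}{\mathbf p}\newcommand{\q}{\mathbf q}
\newcommand{\bb}{\mathbf b}\newcommand{\dd}{\mathbf d}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}\newcommand{\MM}{\mathbb M}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\DeclareMathOperator*{\Res}{Res}\newcommand{\ev}{\mathrm{ev}}

\title{Finite sums of Lam\'e functions and the completeness\\ of lattice elliptic solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

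\begin{document}
\maketitle

\begin{abstract}
The $\tau$ functions of elliptic solitons are finite sums of Lam\'e type plane wave factors. We determine all nowhere vanishing sums of this kind that solve the bilinear lattice potential KdV and KP equations, provided that no torsion occurs among the lattice parameters and the waves. The number of waves, their parameters and their coefficients are otherwise arbitrary. For the KdV case the solutions are, up to gauge, exactly the elliptic $N$-soliton $\tau$ functions of Li and Zhang, so the KdV vertex operator generates all of them. For the KP case they are, up to gauge, the Casoratians whose space of point conditions is invariant under four nilpotent operators. An explicit solution with $21$ terms shows that this class is strictly larger than that of the ordinary Casoratians of Lam\'e functions.

\vskip 6pt
\noindent\textbf{Key Words:} Lam\'e function, elliptic soliton solution, $\tau$ function, Hirota-Miwa equation, Casoratian, completeness.
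\end{abstract}

\tableofcontents

\section{Introduction}

In the theory of the Kyoto school \cite{MJD}, a soliton solution is encoded in a $\tau$ function that is a finite sum of exponentials, and each new soliton is added by a vertex operator. On an elliptic background the exponentials give way to Lam\'e functions, which are built from
\[
\Phi_x(k)=\frac{\sigma(x+k)}{\sigma(x)\sigma(k)} .
\]
The resulting solutions, called elliptic solitons, go back to Kuznetsov and Mikhailov \cite{KM}.

On the lattice the basic equation is the Hirota-Miwa equation with elliptic coefficients,
\begin{equation}\label{HM}
\sigma(a_1)\sigma(a_2-a_3)\,\tau_1\tau_{23}+\sigma(a_2)\sigma(a_3-a_1)\,\tau_2\tau_{13}
+\sigma(a_3)\sigma(a_1-a_2)\,\tau_3\tau_{12}=0 .
\end{equation}
Here $\tau$ is a function of $\n=(n_1,n_2,n_3)\in\ZZ^3$, and subscripts denote unit shifts. A solution without zeros gives a solution $w$ of the lattice potential KP (lpKP) equation
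\[
(w_{23}-w_{12})(w_3-w_2)=(w_{13}-w_{12})(w_3-w_1)
\]
through
\begin{equation}\label{uij}
w_i-w_j=u_{ij}:=\frac{\sigma(a_i-a_j)}{\sigma(a_i)\sigma(a_j)}\,\frac{\tau\,\tau_{ij}}{\tau_i\,\tau_j}.
\end{equation}
The lattice potential KdV (lpKdV) equation arises by a reduction with $a_3=-a_1$.

Elliptic solitons of these equations were found with Cauchy matrices by Nijhoff and Atkinson \cite{NA} and by Yoo-Kong and Nijhoff \cite{YN}, and by direct linearisation in \cite{NSZ}. Li and Zhang developed the bilinear approach \cite{LZ22}. In \cite{LZ24} they obtained the lpKdV and lpKP $\tau$ functions in Casoratian and Hirota form, and showed that they are generated by the vertex operators of the continuous hierarchies. Since then Kakei \cite{Kakei} has derived elliptic KP solitons by Darboux transformations, and Nakayashiki \cite{Nak} has treated backgrounds of any genus. Shi and Feng \cite{SF} have extended the formulas to the discrete KP and BKP hierarchies, and Prokofev and Zabrodin \cite{PZ} have derived the KP solutions from Baker-Akhiezer functions.

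All these works construct solutions. In the lattice case, the soliton $\tau$ functions have the shape
\begin{equation}\label{Lsum}
\tau(\n)=\sum_{\mu}c_\mu\,\sigma(\n\cdot a+z_\mu)\,\chi_\mu^{\n},\qquad
\chi^{\n}=\chi_1^{n_1}\chi_2^{n_2}\chi_3^{n_3},
\end{equation}
with finitely many terms, $z_\mu\in\CC$ and $\chi_\mu\in(\CC^*)^3$. We call such a function a \emph{Lam\'e sum}. In this paper we address the converse problem of finding all Lam\'e sums that solve the bilinear equations. We assume that the differences of $0,a_1,a_2,a_3$ are not torsion points, and that $\tau$ has no zeros on the lattice and is torsion-free in the sense of Sec.\ref{sec-2}. No dispersion relation or pattern of terms is assumed, and the waves may be multiplicatively dependent. The results are as follows.
\begin{itemize}
\item For the lpKP equation, the solutions are gauge factors times Casoratians whose entries satisfy an explicit linear condition (Theorem \ref{T-KP}).
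\item These entries may involve $k$-derivatives of Lam\'e functions, although the $\tau$ function contains none. Such entries cannot be avoided (Theorem \ref{T-new}).
\item For the lpKdV equation, the $N$-soliton formula of \cite{LZ24} gives all solutions up to gauge (Theorem \ref{T-KdV}).
\end{itemize}

The closest converse results known to us are Krichever's trisecant theorem \cite{Kri} and the theorem of Krichever and Shiota on abelian solutions \cite{KS}. They concern theta functions on compact abelian varieties, whereas a Lam\'e sum lives on an extension of an elliptic curve by an algebraic torus. For the continuous KP equation on the zero background, sums of exponentials with a prescribed pattern of terms are studied in \cite{AFMS}. From \cite{Kri} we take the plan of building a formal wave function and controlling its poles along $\tau=0$. Our control comes from an integrality lemma in the spirit of the Laurent phenomenon \cite{FZ}, and it forces the formal series to terminate. The description of solutions by spaces of point conditions follows Wilson \cite{Wil}. That Casoratians of arbitrary eigenfunctions solve the Hirota-Miwa equation is known \cite{Nim}.

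The paper is arranged as follows. Sec.\ref{sec-2} contains the notation and some tools. In Sec.\ref{sec-3} we prove that the wave function of a Lam\'e sum is again a finite sum. The lpKP and lpKdV equations are treated in Sec.\ref{sec-4} and Sec.\ref{sec-5}, and Sec.\ref{sec-6} concludes.

\section{Preliminary}\label{sec-2}

Let $\Lambda$ be the period lattice of the Weierstrass functions $\sigma,\zeta,\wp$, and let $\EE$ be the field of elliptic functions. For $\omega\in\Lambda$ we have $\sigma(z+\omega)=\pm e^{\eta(\omega)(z+\omega/2)}\sigma(z)$, with $\eta$ additive. We put $a_0=0$ and assume throughout that
\begin{equation}\label{nontors}
a_i-a_j\notin\QQ\Lambda\qquad(0\le i<j\le3).
\end{equation}

We use the root lattice form of \eqref{HM} (cf. \cite{Dol}). Let $e_0,\dots,e_3$ be the basis of $\ZZ^4$, and call $p_0+\dots+p_3$ the \emph{level} of $\p\in\ZZ^4$. Each level is identified with $\ZZ^3$ by omitting $p_0$. We place $\tau$ on level $0$ and put $s_{ij}=\sigma(a_i-a_j)$. At base points of level $-2$, equation \eqref{HM} reads
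\begin{equation}\label{HM4}
s_{01}s_{23}\,\tau_{01}\tau_{23}-s_{02}s_{13}\,\tau_{02}\tau_{13}+s_{03}s_{12}\,\tau_{03}\tau_{12}=0 .
\end{equation}
It is preserved when $\tau$ is multiplied by a function of one coordinate $n_i$, $0\le i\le 3$. Its linear problem, for a function $\varphi$ on level $-1$, is
\begin{equation}\label{lin}
s_{jl}\,\tau_{jl}\,\varphi_i+s_{li}\,\tau_{li}\,\varphi_j+s_{ij}\,\tau_{ij}\,\varphi_l=0\qquad(i,j,l\text{ distinct}).
\end{equation}
By the three-term identity for $\sigma$, these equations have the seed solution
\[
\tau(\n)=\sigma(\xi+\n\cdot a),\qquad \varphi(\x,k)=\sigma(\xi+\x\cdot a+k)\,\rho(\x,k),\qquad
\rho(\p,k):=\prod_{i=0}^3\sigma(k-a_i)^{p_i}.
\]
We may permute the $a_i$, and add a common constant to the $a_i$ and $k$. The words ``by symmetry'' will refer to this.

Write $\x\ge\p$ if $x_i\ge p_i$ for all $i$. In a given level, the \emph{$(i,j)$-line over $\p$} consists of the points $\p+se_i+s'e_j$ with $s,s'\ge0$. If $\tau$ has no zeros, repeated use of \eqref{lin} expresses each $\varphi(\x)$, $\x\ge\p$, through the values of $\varphi$ on this line. The coefficients are polynomials in ratios of values of $\tau$.

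A wave $\sigma(\n\cdot a+z)\chi^{\n}$ changes only by a constant factor under $(z,\chi_i)\mapsto(z+\omega,\chi_ie^{-\eta(\omega)a_i})$. Its \emph{type} is the class of $(z,\chi)$ in the corresponding quotient group $\cT$ of $\CC\times(\CC^*)^3$. For $\dd$ of level $0$, its \emph{type along $\dd$} is the class of $(z,\chi^{\dd})$ in
\[
\cT_{\dd}=(\CC\times\CC^*)\big/\{(\omega,e^{-\eta(\omega)\,\dd\cdot a}):\omega\in\Lambda\}.
\]
For a Lam\'e sum, let $\Gamma\subset\cT$ be the group generated by the differences of its types. We call the sum \emph{torsion-free} if the image of $\Gamma$ in $\cT_{\dd}$ is torsion-free for each of the six directions $\dd=e_i-e_j$. Then $\Gamma$ is free abelian of finite rank. For ordinary exponentials, the analogous condition says that no product of ratios of the multipliers is a root of unity other than $1$. Our condition holds, for example, when $\Gamma$ has generators whose components $z$ are linearly independent over $\QQ$ modulo $\QQ\Lambda$.

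\begin{lemma}\label{L-inv}
Let $b\notin\QQ\Lambda$ and $\chi\in\CC^*$. Let $F\ne0$ be meromorphic, with $F(x+\omega)=e^{\eta(\omega)z}F(x)$ for all $\omega\in\Lambda$ and $\chi F(x+b)=F(x)$. Then $z\in\Lambda$, $F=ce^{\eta(z)x}$ and $\chi=e^{-\eta(z)b}$.
\end{lemma}

\begin{proof}
The divisor of $F$ on $\CC/\Lambda$ is invariant under a translation of infinite order, so it is zero. The elliptic function $F(x)\sigma(x)/\sigma(x+z)$ then has at most one simple pole. Hence it is constant, and $z\in\Lambda$.
\end{proof}

\begin{lemma}\label{L-ind}
{\rm(i)} Let $b\notin\QQ\Lambda$. Let finitely many pairs $(z_\mu,\chi_\mu)\in\CC\times\CC^*$ be distinct modulo the pairs $(\omega,e^{-\eta(\omega)b})$, and let $P_\mu\in\EE[j,Z]$. If
\[
\sum_\mu P_\mu(j,\zeta(x))\,\sigma(x+z_\mu)\,\chi_\mu^j
\]
vanishes at $x=x_0+jb$ for all large integers $j$, then all $P_\mu=0$.

{\rm(ii)} Let finitely many $(z_\mu,\chi_\mu)$ have distinct types in $\cT$, and let $P_\mu\in\EE[n_1,n_2,n_3,Z]$. If $\sum_\mu P_\mu(\n,\zeta(x))\sigma(x+z_\mu)\chi_\mu^{\n}$ vanishes at $x=x_0+\n\cdot a$ wherever its terms are defined, then all $P_\mu=0$.
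\end{lemma}

\begin{proof}
(i) Put $Y_\mu=\sigma(x+z_\mu)\chi_\mu^j/\sigma(x)$, and consider the $\EE$-vector space with formal basis $j^\alpha Z^\beta Y_\mu$. The shift $T$ acts on it by
\[
x\mapsto x+b,\quad j\mapsto j+1,\quad Z\mapsto Z+\zeta(x+b)-\zeta(x),\quad Y_\mu\mapsto y_\mu Y_\mu,\qquad y_\mu\in\EE .
\]
Each element defines a sequence for large $j$. Those that define the zero sequence form a $T$-stable subspace. Suppose it is not zero. Order the basis so that $\alpha+\beta$ is nondecreasing, and choose a nonzero element $R$ of the subspace with the least leading basis vector. Let this vector contain $Y_\mu$ and have coefficient $1$. Minimality gives $TR=y_\mu R$.

If $Y_\nu$ occurs in $R$, and $F$ is a nonzero coefficient of top degree in the $Y_\nu$ part, then $FY_\nu/Y_\mu$ is $T$-invariant. Lemma \ref{L-inv} gives $\nu=\mu$. Thus $R=PY_\mu$ with $TP=P$, and $P$ has positive degree because $Y_\mu\ne0$ for large $j$.

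The derivatives in $j$ and $Z$ commute with $T$, so there is an invariant $F_1j+F_2Z+F_0$ of degree one. Here $F_1,F_2$ are invariant, hence constant. The poles of $F_2\zeta+F_0$ form a finite subset of $\CC/\Lambda$ stable under translation by $b$, so there are none. No elliptic function has just one simple pole, so $F_2=0$. Then $F_0$ is constant and $F_1=0$, a contradiction.

(ii) Waves of the same type along $e_2-e_0$ can be written with common $z$ and $\chi_2$, and their pairs $(\chi_1,\chi_3)$ are then distinct. For fixed $n_1,n_3$, part (i) gives $\sum P_\mu\chi_{\mu,1}^{n_1}\chi_{\mu,3}^{n_3}=0$ within each such class. Distinct exponentials are independent over polynomials, so all $P_\mu=0$.
\end{proof}

Derivatives of waves in $k$ are covered by this lemma. Put
\[
H_0(k)=k,\qquad H_i(k)=\log\frac{\sigma(k-a_i)}{\sigma(k)}\quad(i=1,2,3).
\]
For $\p$ in a fixed level, $x=\p\cdot a$ and $t=k-\kappa$, Taylor's formula gives
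\begin{equation}\label{taylor}
\frac{\sigma(x+z+k)\rho(\p,k)}{\sigma(x+z+\kappa)\rho(\p,\kappa)}
=\exp\Big(t\zeta(x)+\sum_{i=1}^3p_i\big(H_i(k)-H_i(\kappa)\big)\Big)\,G(t,x),\qquad G\in1+t\,\EE[[t]].
\end{equation}
On the right-hand side, the formal derivatives in $\zeta(x),p_1,p_2,p_3$ act as multiplication by $H_i(k)-H_i(\kappa)$ with $i=0,1,2,3$, respectively.

Next we define the Casoratians. A \emph{point condition} is a finite linear combination $\ell$ of functionals $F\mapsto F^{(r)}(\kappa)$. The points $\kappa$ are taken from a fixed set of representatives of $\CC/\Lambda$, with the classes of the $a_i$ removed. We write $\ell=\sum_\kappa\ell_\kappa$ and $\ev_\kappa(F)=F(\kappa)$, and define four nilpotent operators by
\begin{equation}\label{nil}
\ell^{[i]}(F)=\sum_\kappa\ell_\kappa\big((H_i-H_i(\kappa))F\big),\qquad i=0,1,2,3 .
\end{equation}
A finite-dimensional space $U$ of point conditions is \emph{admissible} if it is invariant under these operators. A space of combinations of evaluations is always admissible.

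Fix $N\ge0$ and $\xi'\in\CC$. For $\p$ of level $-d$, let $V(\p)$ be the space of functions $\rho(\p,k)\vartheta(k)$, with $\vartheta$ entire, that have the same multipliers under $\Lambda$ as $\sigma(k+\xi')\sigma(k)^{N-1}$. If $M=N+d\ge1$, it has dimension $M$. By the Frobenius-Stickelberger formula \cite{FS}, the determinant of the values of a basis at $k_1,\dots,k_M$ is a nonzero constant times
\[
D(\p;k_1,\dots,k_M)=\sigma\Big(\xi'+\p\cdot a+\sum_rk_r\Big)\prod_{r<s}\sigma(k_r-k_s)\prod_r\rho(\p,k_r).
\]
For a space $U$ with basis $\ell_1,\dots,\ell_N$, where $\ell_r$ acts in $k_r$, put
\begin{equation}\label{CU}
\begin{split}
C_U(\n)&=(\ell_1\otimes\dots\otimes\ell_N)\,D(\n;k_1,\dots,k_N),\\
\Psi_U(\x,k)&=(\ell_1\otimes\dots\otimes\ell_N)\,D(\x;k_1,\dots,k_N,k).
\end{split}
\end{equation}
In the notation of \cite[Sec.4]{LZ24}, $C_U$ is a constant multiple of the Casoratian $\sigma(\xi)|\widehat{N-1}|$ with entries $\ell_r\big(\sigma(k)^N\Phi_\xi(k)\rho(\n,k)\big)$ and $\xi=\xi'+\n\cdot a$. The solutions of that paper are those in which each $\ell_r$ combines two evaluations.

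\begin{lemma}\label{L-cas}
The pair $C_U,\Psi_U$ solves \eqref{HM4} and \eqref{lin}, and $\Psi_U(\x,k)/\rho(\x,k)$ equals $C_U(\x+e_i)$ at $k=a_i$. If $U$ is admissible, then $C_U$ and $\Psi_U(\cdot,k)$ are Lam\'e sums.
\end{lemma}

\begin{proof}
The value at $a_i$ is read off from $D$. For $\p$ of level $-2$, consider on $V(\p)$ the functionals $\ev_k$ and $F\mapsto(F/\rho(\p,\cdot))(a_i)$. The determinant of $\ell_1,\dots,\ell_N$ with the functionals at $a_i,a_j$ is $s_{ij}C_U(\p+e_i+e_j)$. With those at $a_i,k$ it is $-\Psi_U(\p+e_i,k)$. So \eqref{HM4} and \eqref{lin} are three-term Pl\"ucker relations.

By \eqref{taylor}, each unordered $N$-tuple of points contributes to $C_U$ a wave times an element of $\EE[\n,\zeta]$. A formal derivative in $\zeta$ or $n_i$ replaces $\ell_1\wedge\dots\wedge\ell_N$ by $\sum_r\ell_1\wedge\dots\wedge\ell_r^{[i]}\wedge\dots\wedge\ell_N$. For admissible $U$ this sum vanishes, since a nilpotent operator has trace zero. It then vanishes for each tuple of points separately. So each contribution is a wave times an elliptic function. Being entire, it is a constant multiple of the wave. The same argument applies to $\Psi_U$.
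\end{proof}

\section{Wave functions of a Lam\'e sum}\label{sec-3}

\subsection{Gauge factors}\label{sec-31}

Let $\tau\ne0$ be a torsion-free Lam\'e sum. Order $\Gamma$ by embedding it in $\mathbb R$, and choose representatives $(z_\mu,\chi_\mu)$ that depend homomorphically on $\mu\in\Gamma$. After dividing by a constant and an exponential, we have
\[
\tau(\n)=\sum_{\mu\in S}c_\mu\,\sigma(\xi_0+\n\cdot a+z_\mu)\chi_\mu^{\n},\qquad c_\mu\neq0,\quad \min S=0,\quad c_0=1 .
\]
We replace $\xi_0$ by a variable $\xi$, and mark each term by a monomial $X^\mu$, said to have \emph{weight} $\mu$. Let $\MM$ be the field of meromorphic functions of $\xi$. On the ring $\MM[\Gamma]$ define
\[
T^{\n}\big(F(\xi)X^\mu\big)=F(\xi+\n\cdot a)\chi_\mu^{\n}X^\mu,\qquad T_i=T^{e_i}.
\]
For the rest of this section,
\begin{equation}\label{formal}
\tau(\n)=T^{\n}\sum_{\mu\in S}c_\mu\,\sigma(\xi+z_\mu)X^\mu .
\end{equation}
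The original function is recovered at $\xi=\xi_0$, $X=1$. By Lemma \ref{L-ind}(ii), if the original function solves \eqref{HM}, then so does \eqref{formal}.

Put $\cR_\mu=\EE\,\frac{\sigma(\xi+z_\mu)}{\sigma(\xi)}X^\mu$ and $\cR=\bigoplus_\mu\cR_\mu$. This is a $T$-stable Laurent polynomial ring over $\EE$, so it has unique factorisation. By a factor of $\tau(\n)$ we mean a factor of $\tau(\n)/\sigma(\xi+\n\cdot a)\in\cR$.

A \emph{gauge factor} is a nonunit $g\in\cR$ such that $T^{\n}g$ depends, on level $0$, on one coordinate $n_i$ only. By Lemma \ref{L-inv} its terms have the form $ce^{\eta(z_\mu)\xi}X^\mu$, so $T^{\n}g$ specialises to a finite sum of exponentials in $n_i$. Suppose $g$ divides $\tau(0)$, and scale its lowest term to $1$. The series $1/g$ has entire coefficients, hence so has $\tau(0)/g$. Therefore $\tau(\n)/T^{\n}g$ is again of the form \eqref{formal}. Finitely many such divisions remove all gauge factors, and they preserve \eqref{HM}.

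We call $c\in\mathbb R^4$ \emph{separated} if its second and third largest entries are different.

\begin{lemma}\label{L-slab}
Let $f\in\cR$ be irreducible, scaled so that one of its terms is $1$.

{\rm(i)} If $\dd=e_i-e_j$ and $T^{r\dd}f$ is a unit multiple of $f$ for some $r\ge1$, then $T^{\dd}f=f$.

{\rm(ii)} If $\tau$ solves \eqref{HM} and has no gauge factor, there is a separated $c$ such that $c\cdot\n$ is bounded on the set of $\n$ for which $f$ divides $\tau(\n)$.
\end{lemma}

\begin{proof}
(i) Comparing supports and the term $1$ gives $T^{r\dd}f=f$. By Lemma \ref{L-inv}, $T^{\dd}$ multiplies each term of $f$ by an $r$-th root of unity $\epsilon$, and the type of that term along $\dd$ is $(0,\epsilon)$. Since $\tau$ is torsion-free, $\epsilon=1$.

(ii) Let $v(\n)$ be the multiplicity of $f$ in $\tau(\n)$. We may assume $v\not\equiv0$. Let $L$ be the group of $\n$ for which $T^{\n}f$ is a unit multiple of $f$. Then $v$ is $L$-invariant and is supported on finitely many cosets of $L$. It suffices to find a separated $c$ orthogonal to $L$.

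The rank of $L$ is not $3$, for otherwise (i) and Lemma \ref{L-inv} would give $f=1$. If $L$ contains no $e_i-e_j$, then by (i) it contains no nonzero multiple of one, and a generic $c\perp L$ has distinct entries. If $L$ has rank $1$ and contains $e_i-e_j$, take $c=e_i+e_j$.

It remains to exclude the case where $L$ has rank $2$ and a nonconstant $c\perp L$ satisfies $c_i\ge c_j=c_l\ge c_m$. In this case $e_j-e_l\in L$ by (i). So the terms $\tau_{ij}\tau_{lm}$ and $\tau_{il}\tau_{jm}$ of \eqref{HM4} have the same multiplicity, and
\[
v_{im}+v_{jl}\ge v_{ij}+v_{lm}.
\]
The two sides have the same sum over the cosets of $L$, so they are equal everywhere. This means that the difference operators in the directions $e_i-e_j$ and $e_m-e_j$, applied in turn, annihilate $v$.

A difference operator in a direction not orthogonal to $c$ is injective on functions supported where $c\cdot\n$ is bounded. Hence $c_i=c_j$ or $c_m=c_j$, and three entries of $c$ coincide. By (i), $f$ is a gauge factor. One of its translates divides $\tau(0)$, a contradiction.
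\end{proof}

\subsection{Formal wave functions}

For the rest of Sec.\ref{sec-3}, $\tau$ solves \eqref{HM} and has no gauge factor. Let $\Gamma_+$ be the semigroup generated by $S$. It has finitely many elements below any bound.

\begin{lemma}\label{L-wave}
There is a unique series
\[
\theta(k)=\sum_{\mu\in\Gamma_+}r_\mu(k)\,\sigma(\xi+k+z_\mu)X^\mu,\qquad r_0=1,
\]
with meromorphic $r_\mu$, such that $\varphi(\x,k)=\rho(\x,k)\,T^{\x}\theta(k)$ solves \eqref{lin}. Moreover $\varphi(\x,k+\omega)=e^{\eta(\omega)\xi}\varphi(\x,k)$.
\end{lemma}

\begin{proof}
Work on $\ZZ^3$ and put $\psi=\varphi\,\tau^{-1}\prod_{i=1}^3\sigma(a_i)^{-n_i}$. With $u_{ij}$ from \eqref{uij}, the equations \eqref{lin} that contain the index $0$ become
\begin{equation}\label{E}
E_{ij}:=\psi_j-\psi_i-u_{ij}\psi=0 .
\end{equation}
Put $v_1=(u_{23})_1$, $v_2=(u_{31})_2$, $v_3=(u_{12})_3$. The remaining equation is $\sum v_i\psi_i=0$. Equation \eqref{HM} gives $u_{12}+u_{23}+u_{31}=0$ and $v_1+v_2+v_3=0$, and \eqref{uij} gives $v_1u_{31}=v_2u_{23}$. Hence every $\psi$ satisfies $\sum v_i\psi_i=v_1E_{31}-v_2E_{23}$, as well as
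\begin{subequations}
\begin{gather}
E_{12}+E_{23}+E_{31}=0,\label{syz-a}\\
(E_{12})_3+(E_{23})_1+(E_{31})_2+v_1E_{31}-v_2E_{23}=0 .\label{syz-b}
\end{gather}
\end{subequations}
In particular it suffices to solve \eqref{E}.

We proceed by induction on the weight. A superscript $0$ denotes the seed. Suppose the $r_\nu$ with $\nu<\mu$ have been chosen so that the $E_{ij}$ have no terms of weight less than $\mu$. Let $E^\mu_{ij}$ be their coefficients of weight $\mu$, computed with $r_\mu=0$. Write $(z,\chi)=(z_\mu,\chi_\mu)$, $x=\xi+\n\cdot a$, and
\[
Y=\psi^0\,\chi^{\n}\,\frac{\sigma(x+k+z)}{\sigma(x+k)} .
\]
Take $k$ generic. Modulo $\Lambda$, the function $Y_i$ of $x$ has one pole, a simple one at $-a_i$. The function $E^\mu_{ij}$ has the multipliers of $Y$, and it has at most simple poles at $-a_i,-a_j$ because $\tau_i\tau_jE_{ij}$ has entire coefficients. An entire function with these multipliers is zero, since $k+z\notin\Lambda$. So \eqref{syz-a} gives
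\[
E^\mu_{ij}=\alpha_jY_j-\alpha_iY_i
\]
with meromorphic functions $\alpha_i(k)$. Comparing residues in the same way, and using that $\psi^0$ solves the seed equations, we find
\begin{equation}\label{beta}
Y_j-Y_i-u^0_{ij}Y=\beta_jY_j-\beta_iY_i,\qquad
\beta_i(k)=1-\frac{\sigma(k)\,\sigma(k+z-a_i)}{\chi_i\,\sigma(k+z)\,\sigma(k-a_i)} .
\end{equation}
All three $\beta_i$ vanish identically only if $z\in\Lambda$ and $\chi_i=e^{-\eta(z)a_i}$, that is, only for the trivial type.

Now take the part of weight $\mu$ in \eqref{syz-b}. Its terms with a pole at $x=-a_1-a_2$ are
\[
\alpha_1(Y_2+u^0_{23}Y)_1-\alpha_2(Y_1+u^0_{13}Y)_2 .
\]
By \eqref{beta}, their residue is that of $(\alpha_1\beta_2-\alpha_2\beta_1)Y_{12}$. So $\alpha_1\beta_2=\alpha_2\beta_1$, and likewise for the other pairs. Since $\mu\ne0$, there is a unique $r_\mu$ with $\alpha_i=-r_\mu\beta_i$ for all $i$. This is exactly the condition that removes the terms of weight $\mu$.

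Finally, $e^{-\eta(\omega)\xi}\varphi(\x,k+\omega)$ is a solution of the same form, so it equals $\varphi$.
\end{proof}

Applying the lemma to $\tau(-\n)$ gives the dual wave function on level $1$,
\[
\varphi^*(\y,k)=\rho(\y,k)^{-1}T^{\y}\theta^*(k),\qquad
\theta^*(k)=\sum_{\mu\in\Gamma_+}r^*_\mu(k)\,\sigma(\xi-k+z_\mu)X^\mu,\quad r^*_0=1 .
\]
The product $\varphi(\x,k)\varphi^*(\y,k)$ is elliptic in $k$. The function $\psi^*=\varphi^*\tau^{-1}\prod_{i=1}^3\sigma(a_i)^{n_i}$ satisfies
\begin{equation}\label{dual}
\psi^*_i-\psi^*_j=u_{ij}\,\psi^*_{ij}.
\end{equation}

\begin{lemma}\label{L-orth}
If $i\ne j$ and $\y-\x\in\ZZ e_i+\ZZ e_j$, then
\[
\Res_{k=a_i}\varphi(\x,k)\varphi^*(\y,k)=
\begin{cases}\tau(\x+e_i)\,\tau(\x+e_j)/s_{ij},&\y=\x+e_i+e_j,\\ 0,&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
By symmetry take $(i,j)=(1,0)$. Let $T$ be the shift in $n_1$, and put
\[
B=\sum_rb_r(\n)T^r,\qquad b_r(\n)=\Res_{k=a_1}\psi(\n)\,\psi^*(\n+(r+1)e_1).
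\]
In each weight, $b_r=0$ for $r\ll0$. We have to show that $B=1$.

In weight $0$ the integrand is regular at $a_1$ if $r<0$, and has no other pole if $r>0$. For $r=0$ it equals
\[
\frac{\sigma(x+k)\,\sigma(x+a_1-k)\,\sigma(a_1)}{\sigma(x)\,\sigma(x+a_1)\,\sigma(k)\,\sigma(k-a_1)},\qquad x=\xi+\n\cdot a,
\]
which has residue $1$. So $B=1$ in weight $0$.

Compute the residue of $\psi(\n+e_j)\psi^*(\n+(r+1)e_1)$ once by \eqref{E} and once by \eqref{dual}. The result is
\[
(T+u_{1j})\,B=B_j\,(T+u_{1j}),\qquad j=2,3,
\]
where $B_j$ has shifted coefficients. Suppose $B\ne1$, and let $B^\lambda$ be the term of least weight $\lambda>0$ in $B-1$. It satisfies the same relation with $u^0_{1j}$. Therefore $B^\lambda\psi^0=h\psi^0$ solves the seed equations, where $h$ is a nonzero Laurent series in $t=k-a_1$. We have $h(\n)=T^{\n}h(0)$ and
\[
h(0)=t^s(h'+h''t+\cdots),\qquad h',h''\in\cR_\lambda,\quad h'\ne0 .
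\]
The seed equations say that $(T_j-1)h=(\psi^0_1/\psi^0_j)(T_1-1)h$. At $\n=0$,
\[
\frac{\psi^0_1}{\psi^0_j}=t\,F_j(\xi)+O(t^2),\qquad
F_j=\mathrm{const}\cdot\frac{\sigma(\xi+2a_1)\,\sigma(\xi+a_j)}{\sigma(\xi+a_1)\,\sigma(\xi+a_1+a_j)},
\]
with a nonzero constant. The leading order gives $T_2h'=T_3h'=h'$. By Lemma \ref{L-inv}, $T_1h'=\epsilon h'$ with a constant $\epsilon$, and $\epsilon\ne1$ because $\lambda\ne0$. The next order gives
\[
(T_2-1)\frac{h''}{h'}=(\epsilon-1)F_2=c\,(T_2-1)\zeta(\xi+a_1)+c',\qquad c\ne0 .
\]
So the poles of $h''/h'-c\,\zeta(\xi+a_1)$ form a finite subset of $\CC/\Lambda$ stable under translation by $a_2$, and there are none. Then the elliptic function $h''/h'$ has just one simple pole, which is impossible.
\end{proof}

\subsection{Termination of the series}

The next lemma says that when $\varphi$ is propagated by \eqref{lin}, all intermediate denominators cancel. It allows neighbouring values of $\tau$ to have common factors.

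\begin{lemma}\label{L-int}
Let $K\supset\CC$ be a field with a discrete valuation $v$ that is trivial on $\CC$. Let $\tau$ be a $K^*$-valued solution of \eqref{HM4} with $v(\tau)\ge0$. Assume that, for some separated $c$, the function $c\cdot\n$ is bounded on $\{\n:v(\tau(\n))>0\}$. Let $\varphi$ be a solution of \eqref{lin} in a $K$-vector space, whose values on each line $\x+\ZZ(e_i-e_j)$ are linearly independent. For $\bb,\x$ of level $-1$ with $x_2\ge b_2$ and $x_3\ge b_3$, write
\begin{equation}\label{expand}
\varphi(\x)=\sum_sA_s\,\varphi\big(\bb+s(e_1-e_0)\big).
\end{equation}
Then $v\big(A_0\,\tau(\bb+e_0)\,\tau(\bb+e_1)\big)\ge0$.
\end{lemma}

\begin{proof}
We write $\doteq$ for equality up to a factor in $\CC^*$, and $R$ for the valuation ring.

\emph{Step 1: volume elements.} For $\p$ of level $-d<0$, let $W(\p)$ be the span of the $\varphi(\x)$ with $\x\ge\p$. Every line over $\p$ gives a basis of it. So $\dim W(\p)=d$, and all relations among these vectors follow from \eqref{lin} at base points $\ge\p$. Hence there is a linear form $L_i$ on $W(\p)$ with
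\[
L_i\varphi(\x)=\begin{cases}\tau(\x+e_i)\prod_{j\ne i}s_{ij}^{x_j},&x_i=p_i,\\0,&x_i>p_i .\end{cases}
\]
Indeed, these values satisfy \eqref{lin}: directly for triples containing $i$, and by \eqref{HM4} for the other triple. The formula depends on $\p$ only through $p_i$. Put
\begin{equation}\label{Omega}
\Omega^{ij}(\p)=\frac{\bigwedge_{s=0}^{d-1}\varphi\big(\p+se_i+(d-1-s)e_j\big)}{\prod_{s=1}^{d-1}\tau\big(\p+se_i+(d-s)e_j\big)}\in{\textstyle\bigwedge^d}W(\p),
\end{equation}
and put $\Omega^{ij}=\tau$ on level $0$. The form $L_i$ kills all factors except the one with $s=0$. So contraction with $L_i$ gives
\begin{equation}\label{contr}
\iota(L_i)\,\Omega^{ij}(\p)\doteq\Omega^{ij}(\p+e_i).
\end{equation}
This contraction is injective on $\bigwedge^dW(\p)$. Induction on $d$ gives $\Omega^{ij}\doteq\Omega^{il}$, and clearly $\Omega^{ij}\doteq\Omega^{ji}$. We may therefore drop the indices, and \eqref{contr} holds for all four $i$.

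\emph{Step 2: an integral structure.} Name the indices so that $c_i\ge c_j>c_l\ge c_m$, and subtract a constant from $c$ to make $c_l=0$. Choose $\beta$ such that $\tau(\n)$ is a unit whenever $c\cdot\n<\beta$. Call a point $\q$ of negative level \emph{far} if $c\cdot\q<\beta$. Any point becomes far when its $i$-th or its $j$-th coordinate is lowered enough. For far $\q$, all values of $\tau$ on the $(l,m)$-line over $\q$ are units. Let $M(\q)$ be the $R$-span of the values of $\varphi$ on the $(l,m)$-line over $\q$.

By \eqref{lin}, the basis of $M(\q)$ is expressed through that of $M(\q-e_i)$ by a bidiagonal matrix with unit entries. So $M(\q)$ is a direct summand of $M(\q-e_i)$, and likewise of $M(\q-e_j)$. Lowering the coordinates $l$ and $m$ only adds basis vectors. Hence $M(\q')=M(\q)\cap W(\q')$ whenever $\q\le\q'$ are both far.

Let $M$ be the union of all the $M(\q)$. For any $\p$ of level $-d<0$, the module $M(\p):=M\cap W(\p)$ is free of rank $d$. Let $v(\p)$ be the valuation of $\Omega(\p)$ relative to a generator of $\bigwedge^dM(\p)$. On level $0$ put $v(\n)=v(\tau(\n))$. By \eqref{Omega}, $v(\q)=0$ for far $\q$.

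Each $L_r$ is $R$-valued on $M(\p)$. To see this, lower one of the coordinates $i,j$ that is different from $r$, to reach a far $\q\le\p$ with $q_r=p_r$. On the basis of $M(\q)\supset M(\p)$, the values of $L_r$ are zero or constant multiples of values of $\tau$. Now \eqref{contr} gives $v(\p+e_r)\ge v(\p)$ for all $r$. Consequently
\begin{equation}\label{vp}
v(\p)\ge0\ \text{ for all }\p,\qquad v(\p)=0\ \text{ if $\tau(\n)$ is a unit for some }\n\ge\p .
\end{equation}

\emph{Step 3.} Take $\p=\bb-r(e_0+e_1)$ with $r$ large. Then $\x\ge\p$. Since $c$ is not constant, some $\n\ge\p$ has $|c\cdot\n|$ so large that $\tau(\n)$ is a unit, provided we are free to enlarge the simplex over $\p$; this is the case, because its vertices $\p+(2r+1)e_s$, $0\le s\le3$, have values of $c\cdot\n$ whose range grows linearly in $r$. So $v(\p)=0$. Formula \eqref{Omega} for the $(1,0)$-lines, together with \eqref{expand}, gives
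\[
\Omega\big(\p+(r+1)e_0\big)\wedge\varphi(\x)\wedge\Omega\big(\p+(r+1)e_1\big)\doteq A_0\,\tau(\bb+e_0)\,\tau(\bb+e_1)\,\Omega(\p).
\]
Since $\varphi(\x)=\Omega(\x)$, all three factors on the left are integral by \eqref{vp}. The claim follows.
\end{proof}

\begin{theorem}\label{T-fin}
The series $\theta$ and $\theta^*$ are finite sums. Their coefficients are regular at every $a_i$, and
\begin{equation}\label{lead}
\frac{\varphi(\x,k)}{\rho(\x,k)}\bigg|_{k=a_i}=\tau(\x+e_i),\qquad
\varphi^*(\y,k)\,\rho(\y,k)\big|_{k=a_i}=\tau(\y-e_i).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\y$ and put $\bb=\y-e_0-e_1$. For $x_2\ge y_2$ and $x_3\ge y_3$, formula \eqref{expand} and Lemma \ref{L-orth} give
\begin{equation}\label{F}
F(\x):=\Res_{k=a_1}\varphi(\x,k)\varphi^*(\y,k)=A_0\,\tau(\bb+e_0)\,\tau(\bb+e_1)/s_{10}.
\end{equation}

First we show that $F(\x)$ is a polynomial with bounded support. Let $K$ be the fraction field of $\MM[\Gamma]$, embedded in the field of series with finitely many terms below each weight. The values of $\varphi$ on a line are independent over $K$, because their seed terms have distinct orders at a point $a_i$.

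A prime of $\MM[\Gamma]$ that divides some $\tau(\n)$ divides a unique irreducible $f\in\cR$, up to units, because coprimality is preserved by extension of the coefficient field. This prime divides exactly those values of $\tau$ that $f$ divides. By Lemma \ref{L-slab}(ii), Lemma \ref{L-int} therefore applies at every prime. So $F(\x)\in\MM[\Gamma]$.

All values of $\tau$ have the same Newton polytope $P$, the convex hull of $S$. Also $A_0$ is a polynomial in their ratios. So $A_0$ has nonnegative order with respect to every linear function on $\Gamma$, and the weights of $F(\x)$ lie in $2P$.

Next take $\lambda\in\Gamma_+$ outside $2P$, and fix $\xi$. The coefficient of $X^\lambda$ in \eqref{F} gives a finite relation
\begin{equation}\label{rel}
\sum_\mu\Res_{k=a_1}f_\mu(k)\,\sigma(\xi+\x\cdot a+k+z_\mu)\,\chi_\mu^{\x}\,\rho(\x,k)=0,
\end{equation}
where $f_\mu$ is $r_\mu r^*_{\lambda-\mu}$ times a nonzero function of $k$ that does not depend on $\x$. Group the $\mu$ by their type along $e_2-e_0$. Within a class, change representatives so that $z$ and $\chi_2$ are common. This multiplies each $f_\mu$ by a nonzero function, and makes the pairs $(\chi_{\mu,1},\chi_{\mu,3})$ distinct.

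Fix $x_1,x_3$, let $x_2\to\infty$, and put $t=k-a_1$. Expanding as in \eqref{taylor}, each class contributes to \eqref{rel} one term of the kind in Lemma \ref{L-ind}(i). Suppose that
\[
t^{x_1}\sum_{\mu\text{ in the class}}\chi_{\mu,1}^{x_1}\chi_{\mu,3}^{x_3}f_\mu
\]
has a pole of order $r\ge1$ at $t=0$. Then the polynomial in that term has a nonzero coefficient of $\zeta^{r-1}$, which the lemma forbids. So the Laurent coefficients $f_{\mu,s}$ of the $f_\mu$ satisfy $\sum\chi_{\mu,1}^{x_1}\chi_{\mu,3}^{x_3}f_{\mu,s}=0$ for all $x_1<-s$ and $x_3\ge y_3$. Hence every $f_\mu$ is zero. The choices $\mu=\lambda$ and $\mu=0$ give $r_\lambda=r^*_\lambda=0$. Thus both series are finite.

By symmetry it remains to consider the point $a_1$. Let $\theta$ and $\theta^*$ have poles of orders $r,r^*\ge0$ there. Choose $\y-\x\in\ZZ e_0+\ZZ e_1$ with $x_1-y_1=r+r^*-1$. Then $\varphi(\x)\varphi^*(\y)$ has a simple pole at $a_1$ with nonzero residue. Lemma \ref{L-orth} forces $r=r^*=0$, and gives
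\begin{equation}\label{prod}
\theta(a_1)\,T_1\theta^*(a_1)=\tau(0)\,T_1\tau(0).
\end{equation}

Put $g=\theta(a_1)/T_1\tau(0)$, an element of the fraction field of $\cR$. The leading order at $k=a_1$ of \eqref{lin}, for the triples containing $1$, says that $T_2g=T_3g=g$. So $T_2$ and $T_3$ permute the irreducible factors of the reduced numerator and denominator of $g$, up to units. By Lemma \ref{L-slab}(i), these are gauge factors. But the denominator divides $T_1\tau(0)$, and by \eqref{prod} the numerator divides $\tau(0)$. Hence $g$ is a unit. Its lowest term is $1$, so $g=1$. Together with \eqref{prod}, this proves \eqref{lead}.
\end{proof}

\section{Elliptic \texorpdfstring{$\tau$}{tau} functions of the lattice potential KP equation}\label{sec-4}

We now return to numerical functions and recover the space of point conditions.

\begin{lemma}\label{L-ann}
Suppose that for each $\x$ of level $-1$ we have $\Psi(\x)\in V(\x)$, of order exactly $x_i$ at each $a_i$. Let $U$ be the space of point conditions that annihilate all $\Psi(\x)$. Then $\dim U\le N$. If $\dim U=N$, then $C_U\not\equiv0$, and for $\p$ of sufficiently low level the common kernel of $U$ in $V(\p)$ is spanned by functions $\Psi(\x)$.
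\end{lemma}

\begin{proof}
Let $\p$ have level $-d$. The $d$ functions $\Psi(\x)$ on the $(0,1)$-line over $\p$ have distinct orders at $a_1$. So they span a subspace $W$ of codimension $N$ in $V(\p)$. By the Riemann-Roch theorem, independent point conditions remain independent on $V(\p)$ when $d$ is large. This proves the bound and the statement on the kernel.

Take $\n$ of level $0$ on the $(0,1)$-line over $\p$. The orders of a nonzero element of $W$ at $a_0$ and $a_1$ add up to at most $p_0+p_1+d-1<n_0+n_1$. So $W\cap V(\n)=0$. If $\dim U=N\ge1$, this says that $C_U(\n)\ne0$. If $N=0$, then $C_U$ is the seed.
\end{proof}

Let $\tau$ be a nowhere vanishing torsion-free Lam\'e sum that solves \eqref{HM}, normalised as in Sec.\ref{sec-31} and without gauge factors. By Theorem \ref{T-fin} we may set $\xi=\xi_0$ and $X=1$ in $\varphi$ and $\varphi^*$. Let
\[
q(k)=\prod_{r=1}^N\sigma(k-\kappa_r)
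\]
have the least number of factors for which all $qr_\mu$ are entire. Then $q(a_i)\ne0$. With $\xi'=\xi_0-\sum\kappa_r$ we have $q\varphi(\x)\in V(\x)$, and by \eqref{lead} its order at $a_i$ is exactly $x_i$.

\begin{lemma}\label{L-U}
The space $U$ of point conditions that annihilate all $q\varphi(\x)$ has dimension $N$. It is admissible and contains no $\ev_\kappa$. Moreover $\tau(\n)$ is a constant multiple of $C_U(\n)\prod_{i=0}^3q(a_i)^{-n_i}$.
\end{lemma}

\begin{proof}
Each $\y$ of level $1$ defines a point condition
\[
\ell_{\y}(F)=\sum_{\kappa\not\equiv a_0,\dots,a_3}\ \Res_{k=\kappa}\frac{F(k)\,\varphi^*(\y,k)}{q(k)} .
\]
If $\y-\x\in\ZZ e_0+\ZZ e_1$, the elliptic function $\varphi(\x)\varphi^*(\y)$ is regular at $a_2,a_3$. Its residues at $a_0,a_1$ cancel by Lemma \ref{L-orth}. So $\ell_{\y}(q\varphi(\x))=0$. By \eqref{lin}, this holds for all $\x$ with $x_2\ge y_2$ and $x_3\ge y_3$. By Lemma \ref{L-ind}(i), applied in $x_2$ and then in $x_3$, it holds for all $\x$. Thus $\ell_{\y}\in U$.

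Take $M>N$ consecutive points $\y$ in the direction $e_1-e_0$. By \eqref{lead} the functions $\varphi^*(\y)$ span an $M$-dimensional space, and their poles at the $a_i$ are bounded by a divisor of degree $M$. A combination of them gives the zero condition only if its quotient by $q$ is regular away from the $a_i$. By the Riemann-Roch theorem, such combinations form a space of dimension at most $M-N$. So $\dim U\ge N$, and Lemma \ref{L-ann} gives equality.

For $\ell\in U$, expand the identity $\ell(q\varphi(\x))=0$ by \eqref{taylor}. By Lemma \ref{L-ind}(ii), it can be differentiated formally in $\zeta,x_1,x_2,x_3$. This gives $\ell^{[i]}\in U$. If $\ev_\kappa\in U$, the same lemma gives $(qr_\mu)(\kappa)=0$ for all $\mu$. Since $r_0=1$, this contradicts the minimality of $q$.

Up to a constant, $\Psi_U(\x,k)$ is the determinant of $\ell_1,\dots,\ell_N,\ev_k$ on $V(\x)$. It is therefore either zero, or it spans the common kernel of $U$ in $V(\x)$. In both cases $\Psi_U(\x)=\lambda(\x)\,q\varphi(\x)$ with a number $\lambda(\x)$. Comparing leading coefficients at $a_i$ gives
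\[
C_U(\x+e_i)=\lambda(\x)\,q(a_i)\,\tau(\x+e_i),\qquad i=0,1,2,3 .
\]
So $C_U(\n)\tau(\n)^{-1}\prod_iq(a_i)^{-n_i}$ takes the same value at the four points $\x+e_i$, for every $\x$. It is therefore constant, and the constant is nonzero by Lemma \ref{L-ann}.
\end{proof}

\begin{theorem}\label{T-KP}
Assume \eqref{nontors}. For every admissible space $U$, every $\xi'\in\CC$, and all finite sums of exponentials $g_0,\dots,g_3$, the function
\begin{equation}\label{main}
\tau(\n)=g_0(n_1+n_2+n_3)\,g_1(n_1)\,g_2(n_2)\,g_3(n_3)\,C_U(\n)
\end{equation}
is a Lam\'e sum and solves \eqref{HM}. Conversely, every nowhere vanishing torsion-free Lam\'e sum that solves \eqref{HM} has this form.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{L-cas} and gauge invariance. For the second, remove the gauge factors as in Sec.\ref{sec-31}. The quotient is still torsion-free and has no zeros, so Lemma \ref{L-U} applies to it.
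\end{proof}

\begin{remark}
Formula \eqref{CU} makes sense with any number of parameters $a_i$ that avoid the points of $U$, and the proof of Lemma \ref{L-cas} applies to any four of them. So each solution in Theorem \ref{T-KP} extends consistently to any number of further lattice directions, although only the single equation \eqref{HM} was assumed.
\end{remark}

One might expect that conditions with derivatives always leave $\zeta$ functions or polynomials in $C_U$, so that evaluations would suffice in Theorem \ref{T-KP}. This is false. Take five points $\kappa_j$, incongruent to each other and to the $a_i$, and five nonzero constants $w_j$. Put $\xi=\xi_0+\n\cdot a$ and
\[
\rho_j=w_j\,\rho(\n,\kappa_j),\qquad \pi_j=\prod_{l\ne j}\sigma(\kappa_j-\kappa_l),\qquad
B(k)=\sigma\Big(k+\sum_{i=0}^3a_i-\sum_{j=1}^5\kappa_j\Big)\prod_{i=0}^3\sigma(k-a_i).
\]

\begin{theorem}\label{T-new}
For every $c\in\CC$, the Lam\'e sum
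\begin{equation}\label{new}
\tau=\sigma(\xi)\Big(c+\sum_{i\ne j}\frac{B(\kappa_i)}{\pi_j}\,\Phi_\xi(\kappa_i-\kappa_j)\,\frac{\rho_i}{\rho_j}\Big)
\end{equation}
solves \eqref{HM}. Suppose that the four differences $\kappa_j-\kappa_5$ are linearly independent over $\QQ$ modulo $\QQ\Lambda$, and that $\tau$ has no zeros, as holds for generic $\xi_0$ and $c$. Then $\tau$ is not an exponential times $C_{U'}$ for any space $U'$ of combinations of evaluations.
\end{theorem}

\begin{proof}
The numbers $b_j=B(\kappa_j)/\pi_j$ are the residues of the elliptic function $B(k)/\prod_j\sigma(k-\kappa_j)$. At most one of them is zero. This function vanishes at the $a_i$, so its product with $H_i'$ has poles only at the $\kappa_j$. Hence
\begin{equation}\label{bsum}
\sum_jb_jH_i'(\kappa_j)=0,\qquad i=0,1,2,3 .
\end{equation}
Put $E_j=w_j\ev_{\kappa_j}$. Let $U$ be spanned by the four differences $E_j-E_5$ and by
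\[
\ell(F)=\sum_jb_jw_jF'(\kappa_j)+b\,E_5(F),\qquad b\in\CC .
\]
Since $\ell^{[i]}=\sum_jb_jH_i'(\kappa_j)E_j$, the space $U$ is admissible by \eqref{bsum}. Take $\xi'=\xi_0-\sum\kappa_j$ and apply the first four conditions in \eqref{CU}. We obtain
\[
C_U=\rho_1\cdots\rho_5\prod_{r<s}\sigma(\kappa_r-\kappa_s)\cdot
\ell\Big(\sum_j\frac{\sigma(\xi+k-\kappa_j)\,\rho(\n,k)}{\pi_j\,\rho_j}\prod_{l\ne j}\sigma(k-\kappa_l)\Big).
\]
For $i\ne j$, the derivative of the $j$-th summand at $\kappa_i$ gives the term $(i,j)$ of \eqref{new}. In the terms with $i=j$, the coefficients of $\sigma'(\xi)$ and of $n_r\sigma(\xi)$ cancel by \eqref{bsum}. What remains is $c\,\sigma(\xi)$, where $c$ can be adjusted through $b$. This proves the first statement.

Under the further assumptions $\tau$ is torsion-free. Suppose it is also an exponential times $C_{U'}$. After multiplication by exponentials, $\Psi_U$ and $\Psi_{U'}$ solve \eqref{lin} for the same $\tau$. For generic $k$, both are finite sums of waves
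\[
\rho(\x,k)\,\sigma(\x\cdot a+k+z)\,\chi^{\x}.
\]
By Lemma \ref{L-ind}(ii), the part of such a solution in each coset of $\Gamma$ is again a solution. Its lowest term solves the seed equations of the lowest term of $\tau$. By \eqref{beta}, it must have the same type $(z,\chi)$ as that term. So such solutions form a one-dimensional space, and $\Psi_{U'}(\x,k)=s(k)\chi^{\x}\Psi_U(\x,k)$ for some $s$ and $\chi$.

Choose an elliptic function $F$ with a pole only at $0$, vanishing at all points of $U'$ and at all $\kappa_j$, with $\sum_jb_jF'(\kappa_j)\ne0$. Then $U'$ annihilates $F\Psi_{U'}(\x)$. By Lemma \ref{L-ann}, this function is a linear combination of the $\Psi_{U'}(\x')$. Hence $F\Psi_U(\x)$ is a linear combination of the $\Psi_U(\x')$, and
\[
0=\ell\big(F\Psi_U(\x)\big)=E_5\big(\Psi_U(\x)\big)\sum_jb_jF'(\kappa_j).
\]
So the six-dimensional space $U+\CC E_5$ annihilates all $\Psi_U(\x)$. This contradicts Lemma \ref{L-ann} with $N=5$.
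\end{proof}

\begin{remark}
Formula \eqref{new} resembles a solution of \cite{YN} with a coupling matrix of rank one. Here, however, the two sets of spectral parameters coincide, so the Cauchy matrix has poles on its diagonal, and each $\rho_i/\rho_j$ occurs together with its reciprocal. The relations \eqref{bsum} cancel the secular terms that such a confluence usually produces.
\end{remark}

\section{Elliptic \texorpdfstring{$\tau$}{tau} functions of the lattice potential KdV equation}\label{sec-5}

Let a tilde and a hat denote the shifts in $n$ and $m$, with lattice parameters $\delta$ and $\varepsilon$. Written in terms of $w$ and $f$, the bilinear lpKdV system of \cite[Sec.4]{LZ24} is
\begin{equation}\label{bil}
\widehat w-\widetilde w=\Phi_\delta(-\varepsilon)\,\frac{f\widehat{\widetilde f}}{\widetilde f\widehat f},\qquad
w-\widehat{\widetilde w}=\Phi_\delta(\varepsilon)\,\frac{\widetilde f\widehat f}{f\widehat{\widetilde f}} .
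\end{equation}
The product of these equations is the lpKdV equation $(w-\widehat{\widetilde w})(\widehat w-\widetilde w)=\wp(\delta)-\wp(\varepsilon)$. We call a nowhere vanishing $f$ a \emph{$\tau$ function} if \eqref{bil} holds for some $w$. Nothing is assumed about the form of $w$. The system is unchanged under $f\mapsto g_1(n)g_2(m)f$.

We put
\begin{equation}\label{embed}
(a_1,a_2,a_3)=(\delta,\varepsilon,-\delta),\qquad \tau(\n)=f(n_1-n_3,\,n_2).
\end{equation}
Condition \eqref{nontors} then says that $\delta,\varepsilon,\delta\pm\varepsilon\notin\QQ\Lambda$. We call a Lam\'e sum $f(n,m)$ torsion-free if $\tau$ is.

\begin{lemma}\label{L-Q}
If $f$ has no zeros and \eqref{embed} solves \eqref{HM}, then $f$ is a $\tau$ function. Conversely, let a $\tau$ function $f$ be a torsion-free Lam\'e sum. After division by a finite sum of exponentials in $n$, it becomes a torsion-free Lam\'e sum for which \eqref{embed} solves \eqref{HM}.
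\end{lemma}

\begin{proof}
Put
\[
Q(n,m)=\frac{\Phi_\delta(\varepsilon)\,f(n+1,m)f(n-1,m+1)+\Phi_\delta(-\varepsilon)\,f(n-1,m)f(n+1,m+1)}{f(n,m)\,f(n,m+1)} .
\]
System \eqref{bil} prescribes the differences of $w$ along diagonal edges. These edges form two square lattices, whose faces are the diamonds centred at the points $(n,m)$. Going around the top of such a diamond gives
\[
w(n-1,m)-w(n+1,m)=\frac{f(n,m)^2}{f(n-1,m)f(n+1,m)}\,Q(n,m).
\]
Going around the bottom gives the same expression with $Q(n,m-1)$. So $w$ exists if and only if $Q$ is independent of $m$. On the other hand, \eqref{HM} for \eqref{embed} says that $Q=\sigma(2\delta)/\sigma(\delta)^2$. This proves the first statement.

For the converse, pass to the formal version \eqref{formal} of $f$. Divide out all its $T_2$-invariant factors, exactly as the gauge factors were removed in Sec.\ref{sec-31}. They specialise to finite sums of exponentials in $n$, so the quotient is still a $\tau$ function.

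By Lemma \ref{L-ind}(ii), $Q=Q(0,0)$ is a $T_2$-invariant element of the fraction field of $\cR$. By Lemma \ref{L-slab}(i), each irreducible factor of its reduced denominator is $T_2$-invariant. Such a factor would divide $f(0,0)$, so $Q\in\cR$. In the defining formula for $Q$, the Newton polytope of the numerator lies in that of the denominator. Hence $Q$ has weight $0$ only. Comparing lowest terms shows that $Q$ has its seed value $\sigma(2\delta)/\sigma(\delta)^2$.
\end{proof}

\begin{theorem}\label{T-KdV}
Let $\delta,\varepsilon,\delta\pm\varepsilon\notin\QQ\Lambda$, and let $f$ be a nowhere vanishing torsion-free Lam\'e sum. Then $f$ is a $\tau$ function of the lpKdV equation if and only if
\begin{equation}\label{hirota}
f=g_1(n)\,g_2(m)\sum_{J\subset\{1,\dots,N\}}\sigma\Big(\xi+2\sum_{r\in J}k_r\Big)
\prod_{\substack{r,s\in J\\ r<s}}\frac{\sigma^2(k_r-k_s)}{\sigma^2(k_r+k_s)}\prod_{r\in J}\rho_r .
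\end{equation}
Here $\xi=\xi_0+n\delta+m\varepsilon$, the $g_i$ are finite sums of exponentials, and
\[
\rho_r=c_r\Big(\frac{\sigma(k_r-\delta)}{\sigma(k_r+\delta)}\Big)^n\Big(\frac{\sigma(k_r-\varepsilon)}{\sigma(k_r+\varepsilon)}\Big)^m,\qquad c_r\ne0 .
\]
The $2N$ points $\pm k_r$ are distinct modulo $\Lambda$ and incongruent to $0,\pm\delta,\pm\varepsilon$.
\end{theorem}

\begin{proof}
First let $U$ be spanned by the conditions
\begin{equation}\label{pairs}
\ev_{-k_r}+b_r\,\ev_{k_r},\qquad b_r\ne0,\quad r=1,\dots,N .
\end{equation}
We expand \eqref{CU} as in \cite{LZ24}, indexing each term by the set $J$ of those $r$ for which $+k_r$ is chosen. For $r<s$ put $y_{rs}=\sigma(k_r+k_s)/\sigma(k_s-k_r)$. Relative to the term $J=\varnothing$, the pair $r<s$ contributes $y_{rs}$ if only $r\in J$, $-y_{rs}$ if only $s\in J$, and $-1$ if both lie in $J$. Absorb the first two factors into the constants $c_r$. This leaves $y_{rs}^{-2}$ for each pair in $J$. So $C_U$ is an exponential times the sum in \eqref{hirota}, taken at $n=n_1-n_3$ and $m=n_2$. Lemmas \ref{L-cas} and \ref{L-Q} now show that \eqref{hirota} is a $\tau$ function.

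Conversely, let $f$ be a $\tau$ function. By Lemma \ref{L-Q} we may assume that \eqref{embed} solves \eqref{HM}. Here $T_1T_3$ is the identity on $\cR$. Together with Lemma \ref{L-slab}(i), this shows that an irreducible gauge factor depending only on $n_0$, $n_1$ or $n_3$ would be invariant under all shifts, which is impossible. So the gauge factors depend on $m$ only, and we remove them.

Let $U$ be the space in Lemma \ref{L-U}. It remains to show that $U$ has a basis \eqref{pairs}. Since $T_1T_3\theta=\theta$, we have
\[
\varphi(\x+e_1+e_3-2e_0,k)=\frac{\sigma(k-\delta)\sigma(k+\delta)}{\sigma(k)^2}\,\varphi(\x,k)
=\sigma(\delta)^2\big(\wp(\delta)-\wp(k)\big)\varphi(\x,k).
\]
Hence $U$ is invariant under multiplication by $\wp$. It is therefore a direct sum of nonzero subspaces, each supported on one fibre of $\wp$. Each summand is invariant under $\ell\mapsto\ell^{[0]}$, which lowers the order of a condition by one.

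If a summand were supported at a single point, repeating this operation would give $\ev_\kappa\in U$, contrary to Lemma \ref{L-U}. So each summand is supported at two points, which we may represent by $\pm\kappa$, with $\wp'(\kappa)\ne0$.

Suppose that such a summand contains a condition with derivatives. Then it contains one of order exactly one,
\[
\ell(F)=bF'(\kappa)+b'F'(-\kappa)+(\text{evaluations}),\qquad(b,b')\ne(0,0).
\]
We have $\ell^{[0]}=b\,\ev_\kappa+b'\ev_{-\kappa}$, while multiplying $\ell$ by $(\wp-\wp(\kappa))/\wp'(\kappa)$ gives $b\,\ev_\kappa-b'\ev_{-\kappa}$. Again $U$ contains a single evaluation, a contradiction. So the summand lies in the span of $\ev_{\pm\kappa}$ and contains neither of them. It is therefore spanned by one condition \eqref{pairs}.
\end{proof}

\begin{remark}
Li and Zhang \cite[Sec.4]{LZ24} showed that, in Miwa's coordinates, the sum in \eqref{hirota} divided by $\sigma(\xi)$ is obtained from $1$ by applying $N$ exponentials of the elliptic KdV vertex operator. By Theorem \ref{T-KdV}, this operator produces every torsion-free Lam\'e sum that is a $\tau$ function of the lpKdV equation, up to gauge.
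\end{remark}

\section{Conclusions}\label{sec-6}

We have classified the nowhere vanishing torsion-free Lam\'e sums that solve the bilinear lpKdV and lpKP equations, for lattice parameters satisfying \eqref{nontors}. The main step was to show that the formal wave function of such a sum terminates. For the lpKdV equation, the known elliptic $N$-soliton formula is complete up to gauge. For the lpKP equation, Casoratians of Lam\'e functions are not complete, as \eqref{new} shows. The complete family is indexed by the spaces of point conditions that are invariant under the four operators \eqref{nil}.

Our proof does not cover torsion among the lattice parameters or the waves, nor sums with polynomial coefficients, and we make no claim in those cases. The same question for the backgrounds of higher genus considered in \cite{Nak} is also not treated here.

\end{document}
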